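# A necessary and sufficient condition for Beurling's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit inequality that decides whether every invariant subspace of $T\oplus S$ is generated by its wandering subspace. Here $T$ is an arbitrary pure contraction and $S$ is the unilateral shift. For the usual multiplication operators the summand $S$ can be omitted. In particular, Beurling's theorem holds in a radially weighted Bergman space exactly when no extremal function of a finite zero set has an extraneous zero. We determine all bounded analytic functions that can replace $z$ in Beurling's theorem on $H^2$, completing work of Khavinson, Lance and Stessin, and we give the corresponding criterion for Bergman spaces. For finite Blaschke products on the Bergman space we obtain a matrix test and sharp thresholds. All sufficiently high powers of any finite Blaschke product satisfy the Beurling–Lax theorem there.

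## 1. Introduction

An operator $T$ on a separable Hilbert space $H$ has the **Beurling property** if
$$M=[M\ominus TM]$$
for every closed invariant subspace $M$. Here $[E]$ is the closed invariant subspace generated by $E$. The operator has the **Beurling–Lax property** if $T\otimes I_{\ell^2}$ has the Beurling property. By the theorems of Beurling, Lax and Halmos, the shift $S$ on $H^2$ has both.

Alpay, Colombo, Sabadini and Schneider [1] prove Beurling–Lax type theorems in which $z$ is replaced by a rational function $r$. Their inner products are adapted to $r$, so that a representation $f=Z_r\,F(r)$ reduces matters to $r(z)=z$. We treat the underlying question when the space is given: for which operators, and for which multipliers of a Hardy or Bergman space, is Beurling's theorem true?

### Previous results

* **Operators.** Aleman, Richter and Sundberg [2] proved the Beurling property for the Bergman shift. Richter [11] and Shimorin [13, 14] found sufficient operator inequalities. To my knowledge, no necessary and sufficient condition was known, even for radially weighted Bergman shifts.
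* **Standard weights.** For the weight $(1-|z|^2)^\alpha$ the property holds when $-1<\alpha\le1$ [14]. After Hedenmalm–Zhu [8] and Hedenmalm–Perdomo [7], Lin, Xu and Yu [10] proved that it fails for every $\alpha>1$.
* **Multipliers of $H^2$.** Khavinson, Lance and Stessin [9] showed that a multiplier with the Beurling property has the form $G\circ\theta$, with $\theta$ inner and $G$ univalent. It suffices that $G(0)=0$ and that $G$ be a *weak-star generator*, meaning that polynomials in $G$ are weak-star dense in $H^\infty$. Carswell [4] proved a partial converse; see also [3].
* **Multipliers of the Bergman space $A^2$.** Carswell, Duren and Stessin [5] found inner functions without the property. The case of finite Blaschke products was recorded as open in [6]. Xu and Yu [16] recently proved that $z^k$ has the property (for the standard weights, exactly when $\alpha\le1$), and that $(z^3-\frac34)/(1-\frac34z^3)$ does not.

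### New results

Let $m$ be normalized arc length on $\mathbb T$. Put
$$P_a(\xi)=\frac{1-|a|^2}{|\xi-a|^2},\qquad b_a(z)=\frac{z-a}{1-\bar az}.$$
A contraction $T$ is **pure** if $T^{*n}\to0$ strongly. For such $T$ and $v\in H$ there is a unique nonnegative $V_v\in L^1(m)$ with
$$\langle T^nv,v\rangle=\int\xi^nV_v\,dm\qquad(n\ge0).$$
Set $\gamma(f)=\langle Tf,f\rangle-\langle T^2f,Tf\rangle$. Our condition is the following.

> **(★)** Whenever $V_{Tf}$ is bounded and $\gamma(f)\ne0$,
> $$|\gamma(f)|\le\operatorname*{ess\,sup}_{\xi\in\mathbb T}\,|\xi-\omega|^2\,V_{Tf}(\xi),\qquad\text{where }\omega=\gamma(f)/|\gamma(f)|.$$

**Theorem A.** *For a pure contraction $T$ the following are equivalent.*

1. *$T$ satisfies (★).*
2. *$T\oplus S$ has the Beurling property.*
3. *Every cyclic invariant subspace of $T\oplus S$ is generated by its wandering subspace.*

*In particular, (★) implies that $T$ has the Beurling property.*

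Neither closed range nor finite index is assumed. The summand $S$ cannot always be dropped: the $2\times2$ nilpotent Jordan block has the Beurling property but fails (★), by Lemma 6. It can be dropped on the following spaces.

* **(I)** The Hardy space $H^2$.
* **(II)** The space $A^2_\mu$ of analytic functions in $L^2(\mu)$, where $\mu$ is any finite positive rotation-invariant measure on $\mathbb D$ whose support is not compact in $\mathbb D$.
* **(III)** The space $\mathcal K\otimes\ell^2$, where $\mathcal K$ is any reproducing kernel Hilbert space of analytic functions on $\mathbb D$, without common zeros, on which $M_z$ is a contraction.

Call an analytic map $\theta:\mathbb D\to\mathbb D$ **dominating** if $\|h\circ\theta\|_\infty=\|h\|_\infty$ for all $h\in H^\infty$. Every nonconstant inner function is dominating.

For a finite set $Z\subset\mathbb D$ with multiplicities, let $I_Z$ be the subspace of functions vanishing on $Z$. Its *extremal function* spans $I_Z\ominus zI_Z$. An *extraneous zero* is a zero of this function in $\mathbb D$ beyond those prescribed, counting multiplicities.

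**Theorem B.** *On each of the spaces (I)–(III), and for every dominating $\theta$, the operator $M_\theta$ has the Beurling property if and only if it satisfies (★). Moreover, $M_z$ has the Beurling property on $A^2_\mu$ if and only if no extremal function of a finite zero set has an extraneous zero.*

On $A^2_\mu$ the quantities in (★) are
$$\gamma(f)=\int|f|^2\,\theta\,(1-|\theta|^2)\,d\mu,\qquad V_{\theta f}(\xi)=\int|\theta f|^2\,\frac{1-|\theta|^2}{|\xi-\theta|^2}\,d\mu. \tag{1.1}$$

**Theorem C.** *Let $g\in H^\infty$ be nonconstant.*

1. *$M_g$ has the Beurling property on $H^2$ if and only if $g=G\circ\theta$, where $\theta$ is inner and $G$ is a weak-star generator with $G(0)=0$.*
2. *$M_g$ has the Beurling property on $A^2_\mu$ if and only if $g$ has this form and the quantities (1.1) satisfy (★).*
3. *If $g$ is rational, then $M_g$ has the Beurling property on $H^2$ if and only if $g$ maps $\mathbb D$ properly onto a Jordan domain containing $0$.*

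Now let $B$ be a Blaschke product with zeros $a_1,\dots,a_n$, where $n\geq 1$, and put $Q=\prod(1-\bar a_jz)$. Let $\mathcal K_B$ be the Hilbert space with reproducing kernel
$$\Big(\frac{1-B(z)\overline{B(w)}}{1-z\bar w}\Big)^2 .$$
It consists of the functions $p/Q^2$ with $\deg p\le2n-2$. Its elements divisible by $B$ form the subspace $\mathcal E_B=\{Bp/Q:\deg p\le n-2\}$, of dimension $n-1$. Define $C_B:\mathcal E_B\to\mathcal E_B$ by letting $C_Be$ be the orthogonal projection, in $\mathcal K_B$, of $e/B$ onto $\mathcal E_B$. When the zeros are simple, this is a compression of the generalized backward shift $R_0^{(B)}$ of [1].

**Theorem D.** *On the unweighted Bergman space $A^2$ the following hold.*

1. *If $C_B$ has numerical radius at most $1$, then $M_B$ has the Beurling–Lax property. If $M_B$ has the Beurling property, then $C_B$ has spectral radius at most $1$.*
2. *For $B=b_c(z^k)$ with $k\ge2$, both properties hold if $|c|\le1/(k-1)$, and both fail otherwise. Every Blaschke product of degree two has both properties.*
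3. *For every finite Blaschke product $B$, the operator $M_{B^k}$ has the Beurling–Lax property for all sufficiently large $k$.*

The two matrix conditions in part 1 need not coincide. Between them, the exact criterion remains (★).

The proof of Theorem A runs as follows. A vector violating (★) can be completed by a Hardy space component so as to produce an extraneous zero. Conversely, suppose (★) holds. It passes to the quotient of $H$ by $[H\ominus TH]$, where it gives a uniform lower bound for Möbius transforms of the operator. The quotient operator is then similar to a unitary, which is impossible for a pure contraction on a nonzero space. The lower bound (Lemma 4) is an abstract form of the observation, going back to Hedenmalm and Zhu [8], that a weight concentrated near an interior point creates an extraneous zero.

## 2. Preliminaries

Inner products are linear in the first variable. For a Hermitian form $q$ we write $q(p)=q(p,p)$.

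Let $T$ be a pure contraction. Put $D=D_T=(I-T^*T)^{1/2}$, $D_*=D_{T^*}$, and
$$u_v(z)=D_*(I-zT^*)^{-1}v .$$
We use standard model theory [15, Chapter VI]. The map $v\mapsto u_v$ is an isometry into a vector-valued Hardy space, and it intertwines $T^*$ with the backward shift. Hence $V_v(\xi)=\|u_v(\xi)\|^2$, so $\sqrt{V_v}$ is subadditive in $v$. Also
$$\langle h(T)v,v\rangle=\int hV_v\,dm,\qquad\|h(T)v\|^2\le\int|h|^2V_v\,dm\qquad(h\in H^\infty). \tag{2.1}$$

Restrictions of $T$ to invariant subspaces and compressions of $T$ to $T^*$-invariant subspaces are pure. By the moment definition, neither operation changes $V_v$ for $v$ in the subspace. The operators $b_\lambda(T)$ are also pure.

The characteristic function $\Theta(z)=-T+zD_*(I-zT^*)^{-1}D$ is a contraction on $H$ for $|z|<1$. It satisfies
$$zu_{De}=(\Theta+T)e,\qquad u_{D_*e}=(I+\Theta T^*)e,\qquad zu_k-u_{Tk}=\Theta Dk .$$
Using the Schwarz lemma for the first identity, we obtain
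$$\|u_{De}(z)\|\le2\|e\|,\qquad\|u_{D_*e}(z)\|\le2\|e\|,\qquad\|zu_k(z)-u_{Tk}(z)\|\le\|Dk\|. \tag{2.2}$$

We also use the following theorem of Sz.-Nagy–Foias and Gohberg–Krein [15, §IX.1].

**Similarity theorem.** *Let $A$ be a contraction. If $A-\lambda$ is invertible and $\|(A-\lambda)^{-1}\|\le C/(1-|\lambda|)$ for all $\lambda\in\mathbb D$, then $A$ is similar to a unitary operator.*

If $S'$ is a pure isometry, then $T\oplus S'$ satisfies (★) if and only if $T$ does. Indeed, the second component of a vector contributes nothing to $\gamma$ and only increases $V$.

**Lemma 1.** *(a) If $f$ violates (★), there are $\zeta\in\mathbb D\setminus\{0\}$ and $c,\delta>0$ with*
$$V_{Tf}+\delta\le cP_\zeta,\qquad\bar\zeta\gamma(f)=c(1-|\zeta|^2).$$

*(b) Let $\zeta\in\mathbb D$. Suppose $V_{Tg_n}\le c_nP_\zeta$, $c_n\to c>0$, and $\bar\zeta\gamma(g_n)\to c(1-|\zeta|^2)$. Then $g_n$ violates (★) for large $n$.*

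*Proof.* (a) Since $V_{Tf}$ is bounded, we have $\operatorname{ess\,sup}|\xi-t\omega|^2V_{Tf}<t|\gamma(f)|$ for some $t<1$ close to $1$. Take $\zeta=t\omega$ and $c=t|\gamma(f)|/(1-t^2)$.

(b) Write $\zeta=t\omega$ with $|\omega|=1$; necessarily $t>0$. Then $\gamma(g_n)\to\omega c(1-t^2)/t$. The identity
$$|\xi-t\omega|^2=(1-t)^2+t|\xi-\omega|^2 \tag{2.3}$$
gives the strict inequality $\max_\xi|\xi-\omega|^2cP_\zeta(\xi)<c(1-t^2)/t$. The assertion follows by continuity. ∎

## 3. Proof of Theorem A

### 3.1. Extraneous zeros

**Lemma 2.** *Suppose $\zeta\in\mathbb D$ and $0\ne Tf\perp(T-\zeta)[f]$. Then $f$ violates (★).*

*Proof.* Put $c=\|Tf\|^2$. Orthogonality gives $\langle T^{n+1}f,Tf\rangle=c\zeta^n$ for $n\ge0$, and also $c=\bar\zeta\langle Tf,f\rangle$. Thus $V_{Tf}=cP_\zeta$ and $\bar\zeta\gamma(f)=c(1-|\zeta|^2)$. Apply Lemma 1(b) to a constant sequence. ∎

**Lemma 3.** *Let $A$ be a pure contraction, $a,s\in\mathbb D$, and $\phi=(A-s)x$. Put*
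$$\Gamma=(a-s)(1-s\bar a)\Big[\langle x,\phi\rangle-\big\langle\phi,A(I-\bar sA)^{-1}\phi\big\rangle\Big].$$
*Suppose that $\Gamma=c(1-|a|^2)$ with $c>0$, and that $\psi:=cP_a-V_\phi\ge\delta>0$. Let $\Psi$ be outer with $|\Psi|^2=\psi/|\xi-s|^2$. Then*
$$q(p)=\|p(A)x\|^2+\|p\Psi\|_{H^2}^2$$
*extends from polynomials to an equivalent inner product on $H^2$, and*
$$q(p,z-s)=\frac{c\,p(a)}{a-s}\qquad(p\in H^2). \tag{3.1}$$
*The reproducing kernel $K_s$ of $(H^2,q)$ at $s$ vanishes at $a$. Multiplication by $z$ on $(H^2,q)$ is unitarily equivalent to the restriction of $A\oplus S$ to $[x\oplus\Psi]$.*

*Proof.* The function $|\Psi|$ is bounded above and below. If $p=p(s)+(z-s)p_1$, then $p(A)x=p(s)x+p_1(A)\phi$. Since $V_\phi$ is bounded, (2.1) gives the equivalence of norms.

By (2.1) again,
$$q\big((z-s)p_1,z-s\big)=\int p_1(V_\phi+\psi)\,dm=c\,p_1(a).$$
On $\mathbb T$, the function $1/(\xi-s)$ is the conjugate of $\xi/(1-\bar s\xi)$. Therefore
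$$q(1,z-s)=\langle x,\phi\rangle+\int\frac{cP_a-V_\phi}{\xi-s}\,dm=\frac{\Gamma}{(a-s)(1-s\bar a)}+\frac{c\bar a}{1-s\bar a}=\frac c{a-s}.$$
This proves (3.1). So $K_a$ is a multiple of $z-s$, and $K_s(a)=\overline{K_a(s)}=0$. The unitary equivalence is $p\mapsto p(A)x\oplus p\Psi$. ∎

**Proof that (3) implies (1).** Suppose $f$ violates (★). By Lemma 1(a), Lemma 3 applies with $A=T$, $x=f$, $s=0$ and $a=\zeta$, since then $\Gamma=\zeta\overline{\gamma(f)}$. The wandering subspace of $(H^2,q)$ is spanned by $K_0$. This function vanishes at $\zeta$, so it does not generate $H^2$. Thus (3) fails for $[f\oplus\Psi]$. ∎

Clearly (2) implies (3). It remains to prove that (1) implies (2).

### 3.2. Two lower bounds

**Lemma 4.** *If $T$ satisfies (★), then $\|b_\lambda(T)e\|\ge10^{-4}|\lambda|^2\|e\|$ for all $\lambda\in\mathbb D$ and $e\in H$.*

*Proof.* Let $\lambda\ne0$. Put $A=b_\lambda(T)$, $a=-\lambda$ and $t=|\lambda|/100$, so that $T=b_a(A)$. Suppose $\|e\|=1$ and $\|Ae\|\le t^2$. In this proof $V$ is formed with respect to $A$.

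Let $x=(I-A^*A)e$. Then $Ax=(I-AA^*)Ae$. Using (2.2),
$$1-t^2\le\|x\|\le1,\qquad\|Ax\|\le t^2,\qquad\sqrt{V_x}\le2,\qquad\sqrt{V_{Ax}}\le2t^2 .$$
For $|s|=t$, the vector $\phi=(A-s)x$ therefore satisfies $\|\phi\|\le t+t^2$ and
$$|\xi-a|^2V_\phi\le16(t+t^2)^2<17t^2 .$$

The square bracket in the definition of $\Gamma$ differs from $-\bar s$ by at most
$$t^2+2t^3+\frac{(t+t^2)^2}{1-t}<3t^2 .$$
As $s$ traverses the circle $|s|=t$, the number $\Gamma$ thus has winding number $-1$ about $0$, and
$$|\Gamma|\ge99t\cdot0.99\cdot0.97t>90t^2.$$
For some $s$, then, $\Gamma$ is real and exceeds $90t^2$. Lemma 3 applies to this $s$.

The operator $T\oplus b_a(S)$ acts on $(H^2,q)$ as multiplication by $b_a$. The nonzero vector $K_s$ lies in $b_aH^2$ and is $q$-orthogonal to $(b_a-b_a(s))H^2$. By Lemma 2, $T\oplus b_a(S)$ fails (★). Since $b_a(S)$ is a pure isometry, $T$ fails (★), a contradiction. ∎

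The next two lemmas allow us to treat operators without closed range.

**Lemma 5.** *Let $T$ be a pure contraction, $v\in\overline{TH}$, and $V_v\le cP_\zeta$. Then there are $g_n\in H$ and $c_n\to c$ with $Tg_n\to v$ and $V_{Tg_n}\le c_nP_\zeta$.*

*Proof.* Put $\psi=cP_\zeta-V_v$ and $q(p)=\|p(T)v\|^2+\int|p|^2\psi\,dm$. Then $q(p,1)=c\,p(\zeta)$, so $q(p)\ge c|p(\zeta)|^2$.

Choose $v_n=Tf_n\to v$ and set
$$\eta_n=\|v-v_n\|+\frac1n,\qquad\psi_n=\psi+\frac{V_{v-v_n}}{\eta_n}+\frac{\eta_nV_{f_n}}{1+\|f_n\|^2},$$
$$q_n(p)=\|p(T)v_n\|^2+\int|p|^2\psi_n\,dm.$$
Then $q_n(1)\to c$. By (2.1),
$$\|p(T)v\|^2\le(1+\eta_n)\|p(T)v_n\|^2+(1+\eta_n^{-1})\int|p|^2V_{v-v_n}\,dm,$$
so $q\le(1+\eta_n)q_n$. Hence $c_n:=\inf\{q_n(p):p(\zeta)=1\}$ lies between $c/(1+\eta_n)$ and $q_n(1)$, and $c_n\to c$.

Fix $n$. A minimizing sequence of polynomials $p_j$ is $q_n$-Cauchy. Because of the last term of $\psi_n$, the vectors $p_j(T)f_n$ converge to some $g_n$. Also $p_j\to h$ in $L^2(\psi_n\,dm)$.

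By minimality, $Tg_n\oplus h$ is orthogonal to the closure of $\{p(T)v_n\oplus p:p(\zeta)=0\}$ in $H\oplus L^2(\psi_n\,dm)$. This closure contains $(T^k-\zeta^k)Tg_n\oplus(\xi^k-\zeta^k)h$ for every $k\ge0$. Comparing moments gives
$$V_{Tg_n}+|h|^2\psi_n=c_nP_\zeta .$$
The closure also contains $(v_n-Tg_n)\oplus(1-h)$. Hence $\|v_n-Tg_n\|^2\le q_n(1)-c_n\to0$. ∎

**Lemma 6.** *Suppose $T$ satisfies (★), and let $\Pi$ be the projection onto $H_1=\overline{TH}$. Then $\|\Pi g\|\le200\|Tg\|$ for all $g\in H$.*

*Proof.* Put $\beta(f,k)=\langle Df,DTk\rangle$ and $N(k)=\|V_{Tk}\|_\infty^{1/2}$. Then $\beta(k,k)=\overline{\gamma(k)}$, and (★) gives $|\beta(k,k)|\le4N(k)^2$. On the space where the seminorm $N$ is finite, polarization gives $|\beta(f,k)|\le16N(f)N(k)$.

Assume $\|Tg\|\le1$. Set $f=D^2g$ and $x=\Pi D^2f$. Since $Tf=D_*^2Tg$, we have $\|Tf\|\le1$ and, by (2.2), $N(f)\le2$. Moreover,
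$$\beta(f,k)=\langle x,Tk\rangle,\qquad\|x-\Pi g\|\le\|(2I-T^*T)T^*Tg\|\le2 .$$
Let $A=T|_{H_1}$. In the rest of the proof $u$ is formed with respect to $A$. We estimate both terms of $x=(I-AA^*)x+AA^*x$.

*First term.* We know that $|\langle x,Tk\rangle|\le32N(k)$. Lemma 5 with $\zeta=0$ extends this to $|\langle x,v\rangle|\le32\|V_v\|_\infty^{1/2}$ for all $v\in H_1$. Taking $v=(I-AA^*)e$ and using (2.2), we get $\|(I-AA^*)x\|\le64$.

*Second term.* Let $\frac12\le|\lambda|<1$ and $\omega=\lambda/|\lambda|$. For $e\in H_1$ with $\|e\|\le1$, put
$$y=D_{A^*}e,\qquad k=(I-\bar\lambda A)^{-1}y.$$
The adjoint of the first estimate in (2.2) gives $\|Dk\|=\|D_Ak\|\le2$. Since $\bar\lambda Ak=k-y$, it follows that $\|DTk\|\le6$. Also
$$(1-\bar\lambda z)u_{Ak}=zu_y-(zu_k-u_{Ak}),$$
and the right side has norm at most $4$ by (2.2). By (2.3), $|\xi-\omega|\sqrt{V_{Tk}}\le4\sqrt2<6$.

For every $\tau\in\mathbb T$ we therefore have
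$$|\xi-\omega|^2V_{T(\tau f+k)}\le(4+6)^2=100,$$
$$\big|\overline{\gamma(\tau f+k)}-\tau\beta(f,k)\big|\le|\beta(f,f)|+|\beta(k,f)|+|\beta(k,k)|\le16+2+12=30 .$$
Suppose $|\beta(f,k)|>130$. Then the curve $\tau\mapsto\gamma(\tau f+k)$ winds around $0$ and has modulus greater than $100$. It meets the ray through $\omega$, contradicting (★).

Thus $|\langle u_{A^*x}(\lambda),e\rangle|=|\beta(f,k)|\le130$ for all such $\lambda$ and $e$. Hence $\|A^*x\|=\|u_{A^*x}\|_{H^2}\le130$. Altogether $\|\Pi g\|\le64+130+2<200$. ∎

### 3.3. Proof that (1) implies (2)

Condition (★) passes to $T\oplus S$ and to restrictions to invariant subspaces. So it suffices to show that a pure contraction $T$ satisfying (★) has $H=[W]$, where $W=\ker T^*$.

Let $\hat H=H\ominus[W]$, and let $\hat T$ be the compression of $T$ to $\hat H$. Then $\hat T$ is pure. It has dense range, since $\hat T^*=T^*|_{\hat H}$ is injective.

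*Step 1: $\hat T$ satisfies (★).* Suppose $f\in\hat H$ violates (★) for $\hat T$. Put $v=\hat Tf$. Lemma 1(a) gives $\zeta$ and $c>0$ with
$$V_v\le cP_\zeta,\qquad\bar\zeta\big(\langle v,f\rangle-\langle Tv,v\rangle\big)=c(1-|\zeta|^2).$$
The vector $Tf-v$ lies in $[W]\ominus W=\overline{T[W]}$. So there are $w_n\in[W]$ such that $f_n=f-w_n$ satisfies $Tf_n\to v$. Since $v\perp[W]$, we have $\langle v,\Pi f_n\rangle=\langle v,f\rangle$.

Take $g_n$ from Lemma 5. Both $Tf_n$ and $Tg_n$ tend to $v$. By Lemma 6, $\Pi f_n$ and $\Pi g_n$ converge to the same vector. Hence
$$\gamma(g_n)=\langle Tg_n,\Pi g_n\rangle-\langle T^2g_n,Tg_n\rangle\longrightarrow\langle v,f\rangle-\langle Tv,v\rangle .$$
By Lemma 1(b), $T$ fails (★), a contradiction.

*Step 2: $\hat H=0$.* Apply Lemma 6 to $\hat T$. Since $\hat T$ has dense range, it is bounded below, and hence invertible. By Lemma 4, $\hat T-\lambda$ is bounded below for every other $\lambda\in\mathbb D$. The boundary of the spectrum consists of approximate eigenvalues, so all of $\mathbb D$ lies in the resolvent set.

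For $\frac12\le|\lambda|<1$, Lemma 4 now gives
$$\|(\hat T-\lambda)^{-1}\|=\|b_\lambda(\hat T)^{-1}(I-\bar\lambda\hat T)^{-1}\|\le\frac{4\cdot10^4}{1-|\lambda|}.$$
The resolvent is bounded on $|\lambda|\le\frac12$ by continuity. By the similarity theorem, $\hat T$ is similar to a unitary operator. Since $\hat T^{*n}\to0$ strongly, $\hat H=0$. Theorem A is proved. ∎

## 4. Proof of Theorem B

Let $\mathcal H$ be one of the spaces (I)–(III). Every $F\in H^\infty$ is a multiplier of norm at most $\|F\|_\infty$. The kernel functions are eigenvectors of $M_\theta^*$, so $M_\theta$ is pure. By Theorem A, (★) is sufficient for the Beurling property. For necessity we imitate the summand $S$ inside $\mathcal H$.

**Lemma 7.** *Let $f\in\mathcal H$, let $\nu=\sum c_j\delta_{z_j}$ be a finite positive measure on $\mathbb D$, and let $\varepsilon>0$. There is $\tilde f\in\mathcal H$ such that, for all $F\in H^\infty$,*
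$$\|Ff\|^2+\int|F|^2d\nu\ \le\ \|F\tilde f\|^2\ \le\ \|Ff\|^2+(\nu(\mathbb D)+\varepsilon)\|F\|_\infty^2 . \tag{4.1}$$
*In case (II), if $f$ is a polynomial and $\nu$ is any compactly supported finite positive measure, then (4.1) holds with a polynomial $\tilde f$.*

*Proof.* In case (I), take $\tilde f$ outer with $|\tilde f|^2=|f|^2+\int P_z\,d\nu(z)+\varepsilon$.

In case (III), identify $\mathcal H$ with $\mathcal H\oplus\mathcal H$. Take $\tilde f=f\oplus(\sqrt{c_j}\,k_j)_j$, where $k_j$ is the normalized kernel of $\mathcal K$ at $z_j$. Then (4.1) follows from $|F(z_j)|\le\|Fk_j\|\le\|F\|_\infty$.

In case (II), first let $f$ be a polynomial and let $\nu$ have compact support. By the Fejér–Riesz theorem, choose a polynomial $\Phi$ without zeros in $\overline{\mathbb D}$ such that
$$|\Phi|^2>\int P_z\,d\nu(z)\ \text{ on }\mathbb T,\qquad\|\Phi\|_{H^2}^2<\nu(\mathbb D)+\varepsilon .$$
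Let $\mathcal M(r)=\int|F\Phi|^2(r\xi)\,dm(\xi)$, which increases with $r$. For $|z|<r$ we have $|F(z)|^2\le\int|F(r\xi)|^2P_{z/r}\,dm$. Hence there are $\kappa,r_0<1$, independent of $F$, with
$$\int|F|^2d\nu\le\kappa\,\mathcal M(r)\qquad(r_0<r<1).$$

Put $e_n=z^n/\|z^n\|$ and $\tilde f=f+e_n\Phi$. The $e_n$ are unit vectors tending to zero locally uniformly, so $\int|e_n|\,d\mu\to0$. With $C=1+2\sup_{\mathbb D}|f/\Phi|$,
$$\big||\tilde f|^2-|f|^2-|e_n\Phi|^2\big|\le C|\Phi|^2|e_n| .$$
This gives the upper bound in (4.1) for large $n$.

The radial function $|e_n|^2-C|e_n|$ changes sign from negative to positive at $r_n=(C\|z^n\|)^{1/n}$. We have $r_n\to1$, and $r_n<1$ for large $n$. Since $\mathcal M$ increases,
$$\|F\tilde f\|^2-\|Ff\|^2\ge\int\mathcal M(|z|)\big(|e_n|^2-C|e_n|\big)d\mu\ge\mathcal M(r_n)\Big(1-C\int|e_n|\,d\mu\Big).$$
This gives the lower bound for large $n$. Note also that $\|\tilde f-f\|^2\le\nu(\mathbb D)+\varepsilon$.

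For general $f$ and $\nu$, choose a polynomial $f_0$ such that $\nu'=\big||f|^2-|f_0|^2\big|\,\mu$ has mass less than $\varepsilon/3$. Write $\nu+\nu'=\sum_{j\ge1}\nu_j$, with each $\nu_j$ compactly supported and $\sum\nu_j(\mathbb D)^{1/2}<\infty$. Starting from $f_0$, apply the construction successively to $\nu_j$ with error $4^{-j}\varepsilon$. The resulting polynomials converge in norm, and their limit satisfies (4.1). ∎

**Lemma 8.** *Let $\theta$ be dominating, let $\nu$ be a compactly supported finite positive measure on $\mathbb D$, and let $\varepsilon>0$. There is a discrete positive measure $\tilde\nu$ on $\mathbb D$ with $\tilde\nu(\mathbb D)\le\nu(\mathbb D)+\varepsilon$ and*
$$\int|h|\,d\nu\le\int|h\circ\theta|\,d\tilde\nu\qquad(h\in H^\infty).$$

*Proof.* Let $(z_j)$ be dense in $\mathbb D$, and let $0<\eta<1$. The isometry $h\mapsto(h(\theta(z_j)))_j$ of $H^\infty$ into $\ell^\infty$ is the adjoint of a map from $\ell^1$ to the predual of $H^\infty$. That map is therefore a quotient map. So each weak-star continuous functional $L$ can be written as $L(h)=\sum\alpha_jh(\theta(z_j))$ with $\sum|\alpha_j|\le(1+\eta)\|L\|$.

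Apply this to the Taylor coefficients at a point $w_0$. The $k$-th coefficient has norm at most $(1-|w_0|)^{-k}$. Summing the Taylor series, we obtain $c_j\ge0$ with $\sum c_j\le(1+\eta)/(1-\eta)$ and
$$|h(w)|\le\sum_jc_j|h(\theta(z_j))|\qquad\text{whenever }|w-w_0|\le\eta(1-|w_0|).$$
Partition the support of $\nu$ into finitely many Borel sets contained in such discs, integrate, and take $\eta$ small. ∎

**Necessity of (★).** Suppose $f$ violates (★) for $T=M_\theta$. Take $\zeta,c,\Psi,q$ from Lemmas 1(a) and 3, with $s=0$ and $a=\zeta$. By (3.1), for $p\in H^2$,
$$q(p)=\|(p\circ\theta)f\|^2+\|p\Psi\|_{H^2}^2,\qquad q(z)=c,\qquad|p(\zeta)|^2\le\frac{|\zeta|^2}{c}\,q(p). \tag{4.2}$$

Choose $|\zeta|<r_n\uparrow1$. Apply Lemma 8, with $h=p^2$, to the measure $|\Psi(r_n\xi)|^2dm(\xi)$ carried by $r_n\mathbb T$, and then apply Lemma 7. We obtain $f_n\in\mathcal H$ with $\|f_n\|$ bounded, $\|Tf_n\|^2\le c+1/n$, and
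$$\|p(T)f_n\|^2\ge\|(p\circ\theta)f\|^2+\int|p\Psi|^2(r_n\xi)\,dm(\xi) \tag{4.3}$$
for all polynomials $p$.

Since $|\Psi|$ is bounded below, the map $p(T)f_n\mapsto p$ extends to a map $h\mapsto\hat h$ from $[f_n]$ to analytic functions on $|w|<r_n$. The evaluations $h\mapsto\hat h(w)$ are bounded, uniformly on each compact set for large $n$. Also $\widehat{Th}(w)=w\hat h(w)$. Let $k_n,l_n\in[f_n]$ represent evaluation at $0$ and at $\zeta$. Then $k_n$ spans the wandering subspace of $[f_n]$.

Suppose that $p_n$ are polynomials with $\|p_n(T)f_n\|\le1$. They form a normal family. If $p$ is a subsequential limit, then along that subsequence $(p_n\circ\theta)f\to(p\circ\theta)f$ weakly in $\mathcal H$, and $(p_n\Psi)(r_n\,\cdot)\to p\Psi$ weakly in $H^2$. So $p\in H^2$, and $q(p)\le1$ by (4.3). With (4.2), this proves $\limsup\|l_n\|^2\le|\zeta|^2/c$. Consequently
$$\Big\|l_n-\frac{\bar\zeta}{c}Tf_n\Big\|^2=\|l_n\|^2-\frac{2|\zeta|^2}{c}+\frac{|\zeta|^2}{c^2}\|Tf_n\|^2\longrightarrow0 .$$
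Since $k_n\perp Tf_n$ and $\|k_n\|$ is bounded, $\hat k_n(\zeta)=\langle k_n,l_n\rangle\to0$.

The functions $\hat k_n$ form a normal family, and $\hat k_n(0)=\|k_n\|^2\ge\|f_n\|^{-2}$ is bounded below. By Hurwitz's theorem, some $\hat k_n$ vanishes at a point $\zeta_n$ near $\zeta$. Evaluation at $\zeta_n$ annihilates $[k_n]$ but not $f_n$. So the Beurling property fails.

**Finite zero sets.** An extraneous zero clearly destroys the Beurling property. Conversely, suppose $M_z$ lacks the property on $A^2_\mu$. Then some $f$ violates (★). Choose $c$ and $\zeta$ as in Lemma 1(a).

Let $F_N$ be the Fejér kernel and $g_N$ the corresponding Fejér mean of $f$. Jensen's inequality and (1.1) give
$$V_{zg_N}\le F_N*V_{zf}\le c\,F_N*P_\zeta\le(c+o(1))P_\zeta .$$
Since $g_N\to f$, Lemma 1(b) shows that a polynomial violates (★).

Run the preceding argument with this polynomial. Lemma 8 is not needed when $\theta=z$, so Lemma 7 yields polynomials $f_n$. Then $[f_n]=I_Z$, where $Z$ is the zero set of $f_n$ in $\mathbb D$. The extremal function $k_n$ equals $\hat k_nf_n$ on $|z|<r_n$, so it has an extraneous zero at $\zeta_n$. ∎

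## 5. Proof of Theorem C

We use Sarason's theorem [12]. For a compactly supported finite positive measure $\sigma$ in the plane, the weak-star closure $P^\infty(\sigma)$ of the polynomials in $L^\infty(\sigma)$ is isomorphic as an algebra to $L^\infty(\sigma_s)\oplus H^\infty(U)$. Here $\sigma_s$ is a part of $\sigma$, $U$ is a bounded open set with simply connected components, and either summand may be absent. The isomorphism is isometric, is a weak-star homeomorphism, and fixes polynomials.

**Reduction to a dominating symbol.** Let $\sigma$ be the distribution of $g$ on $\mathbb T$. Composition with $g$ identifies $P^\infty(\sigma)$ with the weak-star closed unital algebra $\mathcal A\subset H^\infty$ generated by $g$. This algebra has no nontrivial idempotents and is not $\mathbb C$. Hence $\mathcal A\cong H^\infty(U)$ for a bounded simply connected domain $U$.

Let $G:\mathbb D\to U$ be a Riemann map. It is a weak-star generator. We obtain an isometric, weak-star continuous isomorphism $\Lambda:H^\infty\to\mathcal A$ with $\Lambda G=g$. Put $\theta=\Lambda z$. Then $\Lambda h=h\circ\theta$ for polynomials $h$, and so for all $h\in H^\infty$. Thus $g=G\circ\theta$ with $\theta$ dominating.

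Whenever $g=G\circ\theta$ with $G$ a weak-star generator, $g$ and $\theta$ generate the same weak-star closed algebra. So $M_g$ and $M_\theta$ have the same invariant subspaces $M$. There are two cases.

* If $0\notin U$, then $G$ is univalent and zero-free, hence outer. So $GH^\infty$ is weak-star dense in $H^\infty$, and $gM$ is dense in $M$ for every $M$. The Beurling property fails.
* If $0\in U$, normalize $G(0)=0$. By Koebe's theorem $G(z)/z$ is invertible in $H^\infty$, so $gM=\theta M$. Hence $M_g$ has the Beurling property if and only if $M_\theta$ does.

**Parts 1 and 2.** Suppose $M_\theta$ has the Beurling property. By Theorem B it satisfies (★). By Lemma 4, $M_\theta-\lambda$ is bounded below for $0<|\lambda|<1$.

If the space is $A^2_\mu$, these lower bounds also hold on $H^2$, because $\|Fe_n\|_{A^2_\mu}\to\|F\|_{H^2}$ for $F\in H^2$. Hence the essential range of $\theta$ on $\mathbb T$ lies in $\mathbb T\cup\{0\}$. Since $\theta\ne0$ almost everywhere, $\theta$ is inner. This proves necessity.

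Sufficiency follows from the second case above and Theorem A. On $H^2$ an inner $M_\theta$ is an isometry, so $\gamma\equiv0$ and (★) holds.

**Part 3.** Let $g=G\circ\theta$ be rational and as in part 1. The inner function $\theta$ has bounded valence, so it is a finite Blaschke product. Local inverses of $\theta$ show that $G$ extends analytically across $\mathbb T$. We must show that $G$ is injective on $\mathbb T$.

Suppose $G(\tau_1)=G(\tau_2)$ for distinct $\tau_1,\tau_2\in\mathbb T$. The image of the chord $[\tau_1,\tau_2]$ is a Jordan curve. Let $\Omega$ be its interior. The curve lies in $U$ except for one point, so by Lindelöf's maximum principle the restriction map $H^\infty(U\cup\Omega)\to H^\infty(U)$ is isometric. Its range is weak-star closed, by the Montel and Krein–Smulian theorems, and contains the polynomials. So it is onto.

Thus $G^{-1}$ extends to a map $h:U\cup\Omega\to\mathbb D$. The identity $G(h(w))=w$ persists, so $\Omega\subset U$. Then $G^{-1}(\Omega)$ is one of the two pieces into which the chord cuts $\mathbb D$. Its boundary arc is mapped into $\overline\Omega\cap\partial U=\{G(\tau_1)\}$, which is impossible. Hence $U$ is a Jordan domain.

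Conversely, a proper map onto a Jordan domain containing $0$ has the form $G\circ\theta$, with $\theta$ a finite Blaschke product and $G$ a Riemann map with $G(0)=0$. By Walsh's approximation theorem $G^{-1}$ is a uniform limit of polynomials, so $G$ is a weak-star generator. ∎

## 6. Proof of Theorem D

We verify (★) through Hermitian inequalities. These pass from $T$ to $T\otimes I$, so they give the Beurling–Lax property. A cubic polynomial also appears in Shimorin's sufficient condition [14]. Below, $dA$ is normalized area measure.

**Lemma 9.** *Let $T$ be a pure contraction such that*
$$\operatorname{Re}\big\langle(\bar\omega T-I)^3f,\ \bar\omega Tf\big\rangle\ge0\qquad(f\in H,\ \omega\in\mathbb T). \tag{6.1}$$
*Then $T$ has the Beurling–Lax property.*

*Proof.* It suffices to verify (★). After rotating $T$, assume $\gamma(f)>0$. On $\mathbb T$ we have $\frac12|\xi-1|^4=\operatorname{Re}(3-4\xi+\xi^2)$. So (2.1) gives
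$$\int\tfrac12|\xi-1|^4V_{Tf}\,dm-\gamma(f)=\operatorname{Re}\langle(T-I)^3f,Tf\rangle\ge0 .$$
Since $\frac12|\xi-1|^2\,dm$ is a probability measure, (★) follows. ∎

### Part 1

For a contraction $T$ put $\Delta=I-2TT^*+T^2T^{*2}$. If $v=Tf$, then $\Delta v=Th$, where $h=f-2T^*v+TT^{*2}v$. We have the identity
$$2\operatorname{Re}\langle(T-I)^3f,Tf\rangle=\|(I-T^*)^2v\|^2+3\|D_*(I-T^*)v\|^2+2\operatorname{Re}\langle\Delta v-h,v\rangle. \tag{6.2}$$
Indeed, both sides expand to $6\|v\|^2+2\operatorname{Re}\langle T^2v-3Tv-f,v\rangle$.

Take $T=M_B$ on $A^2$. Then $\Delta$ maps the Bergman kernel at $w$ to the kernel of $\mathcal K_B$ at $w$. So $\Delta$ has range $\mathcal K_B$, and
$$\langle e,\Delta v\rangle_{\mathcal K_B}=\langle e,v\rangle_{A^2}\qquad(e\in\mathcal K_B,\ v\in A^2). \tag{6.3}$$

Apply (6.2) to $\bar\omega T$, which has the same $\Delta$. Then $e=\Delta v\in\mathcal E_B$ and $h=\omega e/B$. By (6.3), the last term of (6.2) equals
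$$2\operatorname{Re}\langle e-\omega C_Be,\ e\rangle_{\mathcal K_B}.$$
If $C_B$ has numerical radius at most $1$, this is nonnegative, and Lemma 9 applies.

For the second assertion, let $W=\ker T^*$, which has dimension $n$. Since $\Delta=I$ on $W$, formula (6.3) and a dimension count give $\mathcal K_B=W\oplus\mathcal E_B$. Thus, for $e\in\mathcal E_B$,
$$C_Be=\lambda e\iff e/B-\lambda e\in W. \tag{6.4}$$
Suppose this holds with $e\ne0$ and $|\lambda|>1$. Then $W$ contains a nonzero element of $(B-1/\lambda)A^2$, which is a closed subspace of codimension $n$. So $W+(B-1/\lambda)A^2$ is a proper closed invariant subspace containing $W$. Hence $[W]\ne A^2$.

### Part 2

Let $B=b_c(z^k)$. Rotation by $2\pi/k$ is unitary on $\mathcal K_B$, preserves $\mathcal E_B$, and commutes with $C_B$. The functions
$$e_j=\frac{Bz^j}{1-\bar cz^k}\qquad(0\le j\le k-2)$$
are eigenvectors of this rotation with distinct eigenvalues. So they form an orthogonal basis of $\mathcal E_B$, and $C_Be_j=\lambda_je_j$. In particular, the numerical and spectral radii of $C_B$ agree.

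For $F\in H^2\ominus BH^2$ we have $\langle p,(zF)'\rangle_{A^2}=\langle p,F\rangle_{H^2}$ for all $p\in H^2$. Hence $W=\{(zF)':F\in H^2\ominus BH^2\}$. This space is spanned by
$$\frac{z^j(1+m_j\bar cz^k)}{(1-\bar cz^k)^2},\qquad m_j=\frac{k-1-j}{j+1},\quad0\le j\le k-1 .$$
On the other hand,
$$\frac{e_j}{B}-\lambda e_j=\frac{z^j\big(1+\lambda c-(\bar c+\lambda)z^k\big)}{(1-\bar cz^k)^2}.$$
By (6.4),
$$\lambda_j=-\frac{\bar c\,(1+m_j)}{1+m_j|c|^2}.$$
Thus $|\lambda_j|\le1$ if and only if $m_j|c|\le1$. The largest $m_j$ is $k-1$, so part 1 gives the stated threshold.

A Blaschke product of degree two has one critical point in $\mathbb D$, so it has the form $b_c(\varphi^2)$ for a disc automorphism $\varphi$. The map $f\mapsto(f\circ\varphi)\varphi'$ is unitary on $A^2$. This reduces the last assertion to the case $k=2$.

### Part 3

Let $T=M_{B^k}$, $\omega\in\mathbb T$ and $w=\bar\omega B^k$. The function $V_{Tf}$ in (1.1) is lower semicontinuous by Fatou's lemma. So the right side of (★) is at least $4V_{Tf}(-\omega)$. The same holds for vector-valued $f$. It therefore suffices to prove, for large $k$ and all $\omega$, that
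$$\int|f|^2(1-|w|^2)\Big(\frac{4|w|^2}{|1+w|^2}-\operatorname{Re}w\Big)dA\ge0\qquad(f\in A^2). \tag{6.5}$$

We may assume the integral is finite. Replace $f$ by $f(1+w)/(1+\rho w)$ and let $\rho\uparrow1$. Dominated convergence reduces (6.5) to the case $f=(1+w)x$ with $x\in A^2$. By continuity we may take $x$ to be a polynomial.

We have $\partial_t^2P_w(e^{it})|_{t=0}=-2\operatorname{Re}\dfrac{w(1+w)}{(1-w)^3}$. Expanding gives
$$(1-|w|^2)\big(4|w|^2-|1+w|^2\operatorname{Re}w\big)=\tfrac12|1-w|^6\,\partial_t^2P_w(e^{it})\big|_{t=0}.$$
Let $\Phi$ be a primitive of $(1-w)^3x$; it is analytic near $\overline{\mathbb D}$. We must show that
$$J:=\int|\Phi'|^2\,\partial_t^2P_{w(z)}(e^{it})\big|_{t=0}\,dA(z)\ge0 .$$

Let $e^{i\tau_j(t)}$, $1\le j\le nk$, be the solutions of $w=e^{it}$, in cyclic order. Partial fractions give
$$P_{w(z)}(e^{it})=\sum_j\tau_j'(t)\,P_z(e^{i\tau_j(t)}).$$
The argument of $B$ on $\mathbb T$ is smooth with positive derivative. Hence $\tau_j'\asymp k^{-1}$, $\tau_j''=O(k^{-2})$ and $\tau_j'''=O(k^{-3})$. Here and below, constants depend only on $B$.

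Write $\tau_j=\tau_j(0)$, $y_j=\Phi(e^{i\tau_j})$ and $\chi(s)=|e^{is}-1|^{-2}$. The function $|\Phi-y_j|^2$ has Laplacian $4|\Phi'|^2$ and vanishes to order at least eight at $e^{i\tau_j}$. For $l\le2$, the harmonic function $\partial_\tau^lP_z(e^{i\tau})|_{\tau=\tau_j}$ has a singularity of order at most three there, and it vanishes on the rest of $\mathbb T$. Its inward normal derivative at $e^{is}$ is $2\,\partial_\tau^l\chi(s-\tau)|_{\tau=\tau_j}$. Green's formula therefore gives
$$J=\frac1{2\pi}\sum_j\int_0^{2\pi}|\Phi(e^{is})-y_j|^2\,\big(\tau_j'''\chi-3\tau_j'\tau_j''\chi'+(\tau_j')^3\chi''\big)(s-\tau_j)\,ds .$$

Put $d_j=|e^{is}-e^{i\tau_j}|$. At $s-\tau_j$ we have $\chi=d_j^{-2}$, $|\chi'|\le2d_j^{-3}$ and $\chi''=6d_j^{-4}-d_j^{-2}$. So the kernel in the integral is at least $k^{-3}(c_1d_j^{-4}-C_1)$, with $c_1>0$.

Let $I_j$ be the arc from $e^{i\tau_j}$ to $e^{i\tau_{j+1}}$, with indices taken cyclically. Its length is comparable to $1/k$. Set
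$$E=\sum_j\int_{I_j}\big(|\Phi-y_j|^2+|\Phi-y_{j+1}|^2\big)\,ds .$$
Then $\sum_j\int|\Phi-y_j|^2d_j^{-4}\,ds\ge c_2k^4E$, with $c_2>0$.

Also $\sum_j|y_{j+1}-y_j|^2\le C_2kE$. By the Cauchy–Schwarz inequality, $\max_{i,j}|y_i-y_j|^2\le C_3k^2E$. Consequently
$$\sum_j\int_0^{2\pi}|\Phi-y_j|^2\,ds\le nk\,(2E+4\pi C_3k^2E)\le C_4k^3E .$$
Combining these estimates gives $2\pi J\ge(c_1c_2k-C_1C_4)E$. This is nonnegative for all large $k$, uniformly in $\omega$ and $x$. ∎
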